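\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\fml}[1]{\mathcal{#1}}
\newcommand{\PHP}{\mathrm{PHP}^{m+1}_{m}}
\newcommand{\henc}{\mathsf{HEnc}}
\newcommand{\bigO}{\mathcal{O}}

\title{On Counting Pigeons by Case Distinction in MaxSAT Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Pigeonhole formulas are hard for resolution, and so for CDCL SAT solvers.
Ignatiev, Morgado and Marques-Silva showed that, once translated into Horn
MaxSAT, these formulas are refuted in polynomial time by MaxSAT resolution and
by a core-guided algorithm. This paper gives a simpler proof of their result,
with the same encoding, rules and asymptotic bounds. The nested construction
used for MaxSAT resolution is replaced by one three-line induction, which
distinguishes whether or not a given pigeon occupies the hole. The core-guided
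bound comes from one of the two cases, and needs no assumption about encodings
of cardinality constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

Boolean satisfiability (SAT) solvers based on clause learning inherit the lower
bounds of resolution. In particular, they need exponential time to find that
$m+1$ pigeons do not fit into $m$ holes~\cite{haken}. Ignatiev, Morgado and
Marques-Silva~\cite{imm} avoided this obstacle by a reduction to maximum
satisfiability (MaxSAT) over Horn clauses. After the reduction, the task is to
show that at least $m(m+1)+1$ soft clauses must be falsified. Their main result
is that MaxSAT resolution does so in $\bigO(m^3)$ steps, and that a suitable
execution of a core-guided algorithm does so in $\bigO(m^3)$ time.

The difficulty lies in a single hole: of $m+1$ mutually exclusive variables, at
least $m$ are false. Informally, one picks a variable $z$. If $z$ is true, then
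the other $m$ variables are false. If $z$ is false, then by induction so are
$m-1$ of the others. MaxSAT resolution has no rule for splitting into cases,
and the derivation in~\cite{imm} takes a different route, through a two-level
schedule of inferences.

This paper observes that no splitting rule is needed. Resolving a soft clause
$(y)$ with a hard clause $(\neg y\lor\neg z)$ yields $(\neg z)$ and
$(z\lor y)$, which are exactly what the two cases require. The informal
argument can therefore be used as it stands.

Section~\ref{sec:prelim} fixes the notation and reviews earlier work.
Section~\ref{sec:red} recalls the reduction and proves it correct.
Section~\ref{sec:proofs} proves both bounds and compares the argument with the
original one. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

A clause is a set of literals, read as a disjunction, and $\bot$ is the empty
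clause. A formula in conjunctive normal form (CNF) is a set of clauses. Horn
clauses are those without two positive literals.

\subsection{The Pigeonhole Formulas}

For $m\ge1$, the formula $\PHP$ has a variable $x_{ij}$ for each pigeon
$1\le i\le m+1$ and each hole $1\le j\le m$. Its clauses are
$(x_{i1}\lor\dots\lor x_{im})$ for all $i$, and
$(\neg x_{ij}\lor\neg x_{i'j})$ for all $j$ and $i<i'$. This is the pairwise
encoding, for which the bounds of~\cite{imm} are proved.

\subsection{MaxSAT, MaxSAT Resolution \& MSU3}

\paragraph{MaxSAT.}
An instance $\langle\fml{H},\fml{S}\rangle$ has a set $\fml{H}$ of hard clauses
and a multiset $\fml{S}$ of soft clauses, each of weight~1. Its \emph{cost} is
the least number of soft clauses falsified by a model of $\fml{H}$. We write
$k\cdot C$ for $k$ copies of the soft clause $C$.

\paragraph{MaxSAT Resolution~\cite{blm,lhg}.}
From a soft clause $(x\lor A)$ and a soft or hard clause $(\neg x\lor B)$, one
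step produces the soft constraints
\begin{equation}\label{eq:rule}
  (A\lor B),\qquad (x\lor A\lor\neg B),\qquad (\neg x\lor B\lor\neg A).
\end{equation}
Soft premises are consumed, hard premises remain, and tautologies are dropped.
The first conclusion is the \emph{resolvent}. In the \emph{clausal} form of the
rule, a conclusion $C\lor\neg(l_1\lor\dots\lor l_s)$ is written as the $s$
clauses $(C\lor l_1\lor\dots\lor l_{i-1}\lor\neg l_i)$, $1\le i\le s$. All
derivations below are valid in both forms. A step preserves the number of soft
constraints falsified by each model of $\fml{H}$~\cite{blm,lhg}, so deriving
$k\cdot\bot$ shows that the cost is at least $k$.

We write $\fml{S}\vdash_t\fml{S}'$ if, given the hard clauses, $t$ steps turn
$\fml{S}$ into a multiset containing $\fml{S}'$. The same steps can be applied
in the presence of further soft clauses, which they leave untouched.

\paragraph{MSU3~\cite{msp}.}
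This core-guided algorithm keeps a set $\fml{R}$ of relaxed soft clauses and a
bound $\lambda$, initially $\emptyset$ and $0$. Its working formula consists of
the hard clauses, the unrelaxed soft clauses, a clause $(C\lor r_C)$ with a
fresh variable $r_C$ for each $C\in\fml{R}$, and the constraint
$\sum_{C\in\fml{R}}r_C\le\lambda$. An iteration finds a \emph{core}, i.e.\ an
unsatisfiable part of the working formula, adds the unrelaxed soft clauses of
the core to $\fml{R}$, and increments $\lambda$. Throughout, every model of
$\fml{H}$ falsifies at least $\lambda$ clauses of $\fml{R}$, since a model
for which this first fails would extend to a model of the core just found.

\subsection{Related Work}

The reduction, the two bounds, the partition into blocks and the sequence of
cores used below are due to~\cite{imm}. The resulting proof systems are studied
further in~\cite{aaai18,aij21}, and a variant with only soft clauses is treated
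in~\cite{lr}. Short proofs of the pigeonhole principle are also known in
circular resolution~\cite{al} and in the static system
SubCubeSums~\cite{fmsv}, but these are not derivations by
rule~\eqref{eq:rule}.

The case distinction itself is classical. It is the deletion and contraction
argument that Lov\'asz and Schrijver~\cite{ls} apply to clique inequalities.
Clausal calculi usually express case distinctions by a \emph{split} rule, which
replaces $C$ with $(C\lor z)$ and $(C\lor\neg z)$, and by its inverse, the
symmetric cut~\cite{al,fmsv,lr}. However, adding the split rule makes MaxSAT
resolution strictly stronger~\cite{lr}. The contribution here is
Lemma~\ref{lm:hole}, which carries out the case distinction without that rule.
We have not found this derivation in earlier work.

\section{From SAT to Horn MaxSAT}\label{sec:red}

Let $\fml{F}$ be a CNF formula over $x_1,\dots,x_N$. The instance
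$\henc(\fml{F})=\langle\fml{H},\fml{S}\rangle$ of~\cite{imm} has, for each $i$,
the soft clauses $(p_i)$ and $(n_i)$ and the hard clause
$(\neg p_i\lor\neg n_i)$. It also has a hard translation of each clause of
$\fml{F}$, in which $x_i$ becomes $\neg n_i$ and $\neg x_i$ becomes
$\neg p_i$. All these clauses are Horn.

\begin{theorem}[\cite{imm}]\label{thm:red}
$\fml{F}$ has a model exactly when some model of $\fml{H}$ satisfies $N$ soft
clauses. Otherwise, the cost of $\henc(\fml{F})$ is at least $N+1$.
\end{theorem}

\begin{proof}
Under the clauses $(\neg p_i\lor\neg n_i)$, at most $N$ of the $2N$ soft
clauses hold, with equality exactly when $n_i=\neg p_i$ for all $i$. Such
assignments correspond, via $x_i=p_i$, to the assignments of $\fml{F}$, and
they give each literal the same value as its translation.\qed
\end{proof}

\begin{example}[Pigeonhole Formulas]\label{ex:php}
For $\PHP$ we have $N=m(m+1)$, and $\henc(\PHP)$ contains the following
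\emph{blocks}, no two of which share a variable.
\begin{itemize}
\item Pigeon $i$ has the soft clauses $(n_{i1}),\dots,(n_{im})$ and the hard
  clause $(\neg n_{i1}\lor\dots\lor\neg n_{im})$.
\item Hole $j$ has the soft clauses $(p_{1j}),\dots,(p_{m+1,j})$ and the hard
  clauses $(\neg p_{ij}\lor\neg p_{i'j})$, $i<i'$.
\end{itemize}
\end{example}

\section{Simple MaxSAT Proofs for PHP}\label{sec:proofs}

This section obtains a lower bound of $1$ from each pigeon and of $m$ from each
hole. The total is
\begin{equation}\label{eq:count}
  (m+1)\cdot 1+m\cdot m=m(m+1)+1,
\end{equation}
which refutes $\PHP$ by Theorem~\ref{thm:red}.

\subsection{The Bound for Core-Guided Algorithms}

As in~\cite{imm}, MSU3 is applied to each block separately, the bounds are
added, and the claim concerns a suitable order of propagations.

\begin{proposition}[\cite{imm}]\label{prop:cg}
Applied to the blocks of $\henc(\PHP)$, MSU3 has an execution that finds every
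core by unit propagation and reaches the lower bound $m(m+1)+1$ in $\bigO(m^3)$
time.
\end{proposition}

\begin{proof}
The soft clauses of a pigeon falsify its hard clause. This gives $\lambda=1$ in
$\bigO(m)$ time, and we leave the block.

For a hole with variables $y_0,\dots,y_m$, the first core is $(y_0)$, $(y_1)$,
$(\neg y_0\lor\neg y_1)$. Iteration $k=2,\dots,m$ starts with
$\fml{R}=\{(y_0),\dots,(y_{k-1})\}$ and $\lambda=k-1$, so the cardinality
constraint is the single clause $(\neg r_0\lor\dots\lor\neg r_{k-1})$. The unit
$(y_k)$ falsifies this clause by propagating $\neg y_i$, and then $r_i$, for
all $i<k$. Hence $(y_k)$ alone joins $\fml{R}$, and $\lambda$ becomes $k$. Each
of the $m^2$ iterations on holes takes $\bigO(m)$ time, including the writing
of the constraint, and~\eqref{eq:count} gives the bound.\qed
\end{proof}

\subsection{The Bound for MaxSAT Resolution}

Two instances of rule~\eqref{eq:rule} suffice for a hole. Resolving on $y$ with
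a hard clause $(\neg y\lor\neg z)$, so that $B=\neg z$, gives
\begin{equation}\label{eq:open}
  (A\lor y)\ \vdash_1\ (A\lor\neg z),\ (A\lor z\lor y).
\end{equation}
Resolving two soft clauses on $z$, with $B=A$, gives
\begin{equation}\label{eq:close}
  (A\lor z),\ (A\lor\neg z)\ \vdash_1\ A.
\end{equation}
The first opens a case distinction on $z$ and the second closes it. The clause
$A$ records the cases that are already open.

\begin{lemma}\label{lm:hole}
Let $y_0,\dots,y_k$ be distinct variables with a hard clause
$(\neg y_i\lor\neg y_{i'})$ for all $i<i'$, and let $A$ be a clause over other
variables. Then
\[
  (A\lor y_0),\dots,(A\lor y_k)\ \vdash_{k(k+1)}\ k\cdot A.
\]
\end{lemma}

\begin{proof}
Use induction on $k$, for all $A$. For $k=0$ there is nothing to derive. For
$k\ge1$, put $z=y_k$. Starting from $(A\lor z)$ and $(A\lor y_i)_{i<k}$,
\[
\begin{array}{l@{\ \ }l@{\quad}l}
\vdash_{k}
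  & k\cdot(A\lor\neg z),\ (A\lor z),\ (A\lor z\lor y_i)_{i<k}
  & \text{by \eqref{eq:open},}\\[3pt]
\vdash_{k(k-1)}
  & k\cdot(A\lor\neg z),\ (A\lor z),\ (k-1)\cdot(A\lor z)
  & \text{by induction for $A\lor z$,}\\[3pt]
\vdash_{k}
  & k\cdot A
  & \text{by \eqref{eq:close}.}
\end{array}
\]
The steps add up to $k(k+1)$.\qed
\end{proof}

\begin{proposition}[\cite{imm}]\label{prop:res}
MaxSAT resolution derives $m(m+1)+1$ empty clauses from $\henc(\PHP)$ in
$\bigO(m^3)$ steps. The derivation produces $\bigO(m^3)$ constraints in the
non-clausal form, and takes $\bigO(m^5)$ time in the clausal form.
\end{proposition}

\begin{proof}
For a pigeon, start from its hard clause and resolve away the $m$ literals with
the $m$ soft units, which gives $\bot$. For a hole, Lemma~\ref{lm:hole} with
$k=m$ and $A=\bot$ gives $m\cdot\bot$ in $m(m+1)$ steps. This makes $m(m+1)^2$
steps in all, and~\eqref{eq:count} counts the empty clauses. Each step stays
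within a block of at most $m+1$ variables. It therefore produces at most three
constraints or, in the clausal form, $\bigO(m)$ clauses of $\bigO(m)$
literals.\qed
\end{proof}

\begin{example}
Take a hole with soft clauses $(a),(b),(c)$. Two uses of~\eqref{eq:open} turn
$(a),(b)$ into $2\cdot(\neg c)$ and $(c\lor a),(c\lor b)$. The latter pair is a
hole with one variable fewer and $A=(c)$, so it yields $(c)$. Together with the
original $(c)$, this cancels $2\cdot(\neg c)$ and leaves $2\cdot\bot$.
\end{example}

\subsection{Comparison with the Original Proof}

The derivation in~\cite[Section~4.2]{imm} treats a hole with two nested loops.
Each phase of the outer loop receives a clause $(y_0\lor\dots\lor y_{k-1})$,
saved from the side conclusions of the phase before. The inner loop passes
through the clauses $(y_i\lor\dots\lor y_{k-1}\lor\neg y_k)$, each obtained
from the previous one, and its first and last steps differ from the rest.
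Checking that derivation requires an invariant for each loop.

Lemma~\ref{lm:hole} has no inner invariant, because the $k$ uses
of~\eqref{eq:open} are independent of each other, as are the $k$ uses
of~\eqref{eq:close}. Nothing left over by the smaller derivation has to be
identified or saved, and the literals of $A$ are never examined. The three
displayed lines account for every soft clause used, so they also show that none
is used twice. The price is a constant factor: the derivation has about $m^3$
steps, against about $m^3/2$ in~\cite{imm}.

For Proposition~\ref{prop:cg} the change is smaller, since the cores are those
of~\cite{imm}. That paper appeals to the propagation properties of encodings of
cardinality constraints. Here every constraint that is tested is a single
clause, so no encoding has to be built or analyzed.

\section{Conclusions \& Research Directions}\label{sec:conc}

The polynomial bounds for pigeonhole formulas in Horn MaxSAT follow from asking
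whether one pigeon occupies a given hole. MaxSAT resolution can follow both
answers, because one step with a hard binary clause produces the clause needed
for each. A core-guided algorithm only has to propagate the positive answer,
since its current bound already covers the negative one.

It would be useful to know for which other sets of hard clauses the split rule
can be replaced in this way. For such instances, short MaxSAT resolution proofs
could be read off from ordinary arguments by cases.

\end{document}
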